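\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\ov}{\overline}
\newcommand{\ut}{\underline\theta}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\stv}{\stackrel{v}{\rightarrow}}

\title{Extremal clustering in stochastic volatility models\\ with arbitrary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
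We consider the model $X_t=\sigma_tZ_t$, $t\in\bbz$, with a stationary volatility sequence
$(\sigma_t)$ and an independent i.i.d.\ noise sequence $(Z_t)$. We prove that the anticlustering
condition passes from $(\sigma_t)$ to $(|X_t|)$ and that the noise never lowers the extremal index.
Nothing is assumed about the tails of $\sigma_t$ and $Z_t$ or about mixing of $(\sigma_t)$. This
removes the hypotheses on the noise and on $(X_t)$ from the translation theorem of Mikosch and
Rezapour (\emph{Bernoulli} \textbf{19} (2013) 1688--1713). Both statements extend to
$\beta$-mixing noise, and the extension fails for strongly mixing noise. For regularly varying
volatility and any i.i.d.\ noise we find the asymptotic law of the maxima, and we give a necessary
and sufficient condition for point process convergence. For light-tailed volatility we show that
the noise typically removes all clusters.
\end{abstract}

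\section{Introduction}
We study the extremes of the \emph{stochastic volatility model}
\begin{equation}\label{eq:sv}
X_t=\sigma_tZ_t,\qquad t\in\bbz .
\end{equation}
The non-negative \emph{volatility sequence} $(\sigma_t)$ and the \emph{noise sequence} $(Z_t)$ are
strictly stationary and, unless stated otherwise, independent of each other. In the classical model
the noise is i.i.d. We drop the time index for generic elements and assume $P(X\ne0)>0$. The
question is how much of the clustering of large volatilities can be seen in $(X_t)$.

Earlier answers depend on the tails of the two factors. Lognormal volatility produces no clusters,
either with Gaussian noise \cite{BD} or with regularly varying noise \cite{DM,KS12}. Mikosch and
Rezapour \cite{MR} showed that clusters can occur if $(\sigma_t)$ is regularly varying with index
$\alpha$. Their translation result (Theorem~2.6 in \cite{MR}) assumes that $(\sigma_t)$ is strongly
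mixing, that $E|Z|^{\alpha+\vep}<\infty$ for some $\vep>0$, and that $(X_t)$ itself satisfies the
anticlustering condition. It concludes that the point process theory of Davis and Hsing \cite{DH}
applies to $(X_t)$. Their Remark~2.7 leaves open whether, for unbounded noise, anticlustering of
$(X_t)$ follows from that of $(\sigma_t)$.

Rezapour and Balakrishnan \cite{RB} proved this implication for regularly varying volatility under
additional conditions. Stehr and R{\o}nn-Nielsen \cite{SR} obtained limit theorems for products of
two independent stationary fields. One field is regularly varying with index $\alpha$ and can be
approximated by strongly mixing fields, and the other has a moment of order larger than $\alpha$.
In this work, as in \cite{JD,JMRX}, one factor dominates the tail through Breiman's lemma
\cite{Br}. The case of equivalent tails is explicitly set aside in \cite{MR,JMRX}. Noise with
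values in $\{0,1\}$ has been studied as a model for missing data; see \cite{WC}.

Our aim is to show that the translation principle needs no tail conditions. For every stationary
volatility and every i.i.d.\ noise, anticlustering is inherited, and the extremal indices satisfy
\[
\theta_{|X|}\ge\theta_\sigma
\]
whenever they exist. For $\beta$-mixing noise the bound is $\theta_\sigma\theta_{|Z|}$. We also
determine how much clustering survives. If $(\sigma_t)$ is regularly varying with index $\alpha$,
the proportion of the exceedances of a level $x$ that come in inherited clusters is
\[
w(x)=\frac{E|Z|^\alpha\,P(\sigma>x)}{P(|X|>x)},
\]
read as $0$ if $E|Z|^\alpha=\infty$. The other exceedances are isolated. In particular, there is no
clustering for Student noise with $\alpha$ degrees of freedom, although clustering was anticipated
for equal tail indices in the introduction of \cite{MR}.

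Two familiar ideas enter the proofs. We represent a cluster by one of its points and count by
stationarity, as in O'Brien \cite{OB} and in the anchoring method of \cite{BS,BP}. Here the size of
the neighborhood in which a point is compared with others depends on its height. We also condition
on one factor and use a law of large numbers, as in \cite{KS11,SR}. Here that law has to hold
uniformly over all intermediate levels.

In Section~\ref{sec:prel} we fix the notation and prove the translation result,
Theorem~\ref{thm:main}. Sections~\ref{sec:rv} and~\ref{sec:light} give the limit theory for
regularly varying and for light-tailed volatility. In Section~\ref{sec:garch} we compare a GARCH
process with the corresponding model \eqref{eq:sv}. Section~\ref{sec:counter} contains the
counterexample with strongly mixing noise.

\section{Preliminaries}\label{sec:prel}
\subsection{Extremal index and anticlustering}
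For a stationary sequence $(Y_t)$, write $\ov F_Y(v)=P(Y>v)$ and $M_n^Y=\max(Y_1,\ldots,Y_n)$. We
abbreviate $\ov F=\ov F_\sigma$. The sequence has \emph{extremal index} $\theta_Y$ if for every
$\tau>0$ there are levels $u_n$ with $n\ov F_Y(u_n)\to\tau$ and
$P(M_n^Y\le u_n)\to\e^{-\theta_Y\tau}$; see \cite{LLR}. The sequence $(|X_t|)$ may have no extremal
index (Example~\ref{ex:osc}), so we use a version that is always defined.

Limits as $r\ov F_Y(v)\to0$ are taken over all integers $r\ge1$ and all $v$ with $\ov F_Y(v)>0$.
If $Y$ has an atom at its right endpoint, such a lower limit is set to $1$ and such an upper limit
to $0$. We order the times by writing $s\succ t$ if $Y_s>Y_t$, or if $Y_s=Y_t$ and $s<t$. For
$m\ge1$ put
\begin{align*}
\ut_Y&=\liminf_{r\ov F_Y(v)\to0}\frac{P(M_r^Y>v)}{r\ov F_Y(v)},\\
\gamma_Y(m)&=\limsup_{r\ov F_Y(v)\to0}P\Bigl(\max_{m\le|t|\le r}Y_t>v\Bigm|Y_0>v\Bigr),\\
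\pi_Y(m)&=\liminf_{r\ov F_Y(v)\to0}P\bigl(\text{there is no $t\succ0$ with }m\le|t|\le r\bigm|Y_0>v\bigr).
\end{align*}
We call $\ut_Y$ the \emph{lower extremal index}. The sequence satisfies the
\emph{anticlustering condition} (AC) if $\gamma_Y(m)\to0$ as $m\to\infty$. It is immediate that
$\pi_Y(m)\ge1-\gamma_Y(m)$ and $\ut_Y\ge1-\gamma_Y(1)$. An i.i.d.\ sequence has $\gamma_Y(1)=0$.

\begin{lemma}\label{lem:index}
\textup{(1)} If the extremal index exists, then $\ut_Y=\theta_Y$.

\textup{(2)} We have $\ut_Y\le\pi_Y(1)$ and
$\ut_Y\le\liminf_{r\ov F_Y(v)\to0}P(M_r^Y\le v\mid Y_0>v)$.
\end{lemma}
\begin{proof}
(1) Taking $r=n$, $v=u_n$ and then $\tau\to0$ gives $\ut_Y\le\theta_Y$. Conversely, let
$r_k\ov F_Y(v_k)\to0$, and choose multiples $n_k$ of $r_k$ with $n_k\ov F_Y(v_k)\to\tau$. By
monotonicity in the level, $P(M^Y_{n_k}>v_k)\to1-\e^{-\theta_Y\tau}$. This probability is at most
$(n_k/r_k)P(M_{r_k}^Y>v_k)$. Hence $\ut_Y\ge(1-\e^{-\theta_Y\tau})/\tau$, and we let $\tau\to0$.

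(2) On $\{M^Y_{kr}>v\}$ consider the $\succ$-largest time in $[1,kr]$. It is one of the first $r$
or last $r$ times with probability at most $2r\ov F_Y(v)$. By stationarity,
\[
\frac{P(M_{kr}^Y>v)}{kr\ov F_Y(v)}\le P\bigl(\text{there is no $t\succ0$ with }1\le|t|\le r\bigm|Y_0>v\bigr)+\frac2k .
\]
Let $r\ov F_Y(v)\to0$ and then $k\to\infty$. For the second bound use the last exceedance in
$[1,kr]$ instead.
\end{proof}

\subsection{Mixing conditions}
We use the standard strong mixing coefficients $\alpha_h$ and $\beta$-mixing coefficients $\beta_h$;
see \cite{Bra}. Thus $\beta_h$ is the total variation distance $\sup_B|P(B)-P'(B)|$ between the joint
law $P$ of $(Y_t)_{t\le0}$ and $(Y_t)_{t\ge h}$ and the product $P'$ of their laws. If a finite block
is at distance at least $h$ from a past block and from a future block, three applications of the
triangle inequality give
\begin{equation}\label{eq:three}
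\bigl\|P_{\text{block},\,(\text{past},\text{future})}-P_{\text{block}}\otimes P_{(\text{past},\text{future})}\bigr\|_{\rm TV}\le3\beta_h .
\end{equation}
If $(\sigma_t)$ and $(Z_t)$ are strongly mixing, then so is $(X_t)$; see \cite{Bra}, Section~5.

\subsection{The Davis and Hsing conditions}
Let $nP(|Y|>a_n)\to1$ and $\ov\bbr{}^d_0=[-\infty,\infty]^d\setminus\{0\}$. The sequence $(Y_t)$ is
\emph{regularly varying with index $\alpha>0$} if $nP(a_n^{-1}(Y_1,\ldots,Y_d)\in\cdot)\stv\nu_d$ on
$\ov\bbr{}^d_0$ for every $d$, where $\nu_d$ is non-null and homogeneous of order $-\alpha$. We say
that $(Y_t)$ satisfies the \emph{Davis--Hsing conditions} if, in addition, there are integers
$r_n\to\infty$ with $r_n=\mathrm o(n)$ such that
\begin{equation}\label{eq:ac}
\lim_{m\to\infty}\limsup_{n\to\infty}P\Bigl(\max_{m\le|t|\le r_n}|Y_t|>ya_n\Bigm||Y_0|>ya_n\Bigr)=0,\qquad y>0,
\end{equation}
and condition $\mathcal A(a_n)$ holds. The latter means that
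\[
E\e^{-\sum_{t=1}^nf(Y_t/a_n)}-\bigl(E\e^{-\sum_{t=1}^{r_n}f(Y_t/a_n)}\bigr)^{[n/r_n]}\to0
\]
for all step functions $f\ge0$ with compact support in $\ov\bbr_0$. Strong mixing implies
$\mathcal A(a_n)$ for a suitable sequence $(r_n)$. The next result is Theorem~2.7 in \cite{DH},
supplemented by \cite{BS,PS}; see also \cite{KS20}.

\begin{theorem}\label{thm:dh}
If $(\sigma_t)$ satisfies the Davis--Hsing conditions, it has the extremal index
\[
\theta_\sigma=\lim_{k\to\infty}\theta_k>0,\qquad\text{where }\theta_k=\lim_{v\to\infty}P(M_k^\sigma\le v\mid\sigma_0>v).
\]
Moreover, $\sum_{t=1}^n\vep_{\sigma_t/a_n}\std N=\sum_{i,j\ge1}\vep_{P_iQ_{ij}}$ on $(0,\infty]$.
Here $(P_i)$ is a Poisson process with intensity $\theta_\sigma\alpha x^{-\alpha-1}\dd x$, and the
sequences $(Q_{ij})_{j\ge1}$ are independent of it. They are i.i.d.\ copies of a non-negative
sequence $(Q_j)$ with $\sup_jQ_j=1$ and $\theta_\sigma E\sum_jQ_j^\alpha=1$.
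\end{theorem}

Condition (AC) for $(|Y_t|)$ implies \eqref{eq:ac} for every $r_n=\mathrm o(n)$. The next lemma gives
the converse. Hence, for strongly mixing regularly varying volatility, (AC) is equivalent to the
Davis--Hsing conditions.

\begin{lemma}\label{lem:dhac}
If $(\sigma_t)$ satisfies the Davis--Hsing conditions, then it satisfies \textup{(AC)}.
\end{lemma}
\begin{proof}
Let $\kappa(m)$ be the upper limit in \eqref{eq:ac} for $y=1$. By regular variation, for fixed $k$
the limit of $P(\max_{m\le t\le m+k}\sigma_t>v\mid\sigma_0>v)$ exists, and it is at most $\kappa(m)$.
Suppose that there are exceedances of $v$ at $0$ and in $[m,r]$, but none in $[m,m+k]$. Then the last
exceedance $t\in[0,m)$ is followed by none in $(t,t+k]$ and by at least one in $(t,t+r]$. By
Lemma~\ref{lem:index}, for each $t$ this has probability at most
$(\theta_k-\theta_\sigma+\mathrm o(1))\ov F(v)$. Thus
\[
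\limsup_{r\ov F(v)\to0}P\Bigl(\max_{m\le t\le r}\sigma_t>v\Bigm|\sigma_0>v\Bigr)\le\kappa(m)+m(\theta_k-\theta_\sigma),
\]
and we let $k\to\infty$. The probability
$P(\sigma_0>v,M_k^\sigma\le v)=P(M_{k+1}^\sigma>v)-P(M_k^\sigma>v)$ is unchanged by time reversal, so
the same argument applies to negative times. Hence $\gamma_\sigma(m)\le2\kappa(m)$.
\end{proof}

\subsection{A translation result}
We call events $G_t$, $t\in\bbz$, \emph{$(m,r)$-separated} if $G_s\cap G_t=\varnothing$ whenever
$m\le|s-t|\le r$. At most $m$ of any $r+1$ consecutive such events can occur.

\begin{lemma}\label{lem:sep}
Let $E_t$ and $G_t^k,G_t^m\subset E_t$ be jointly stationary events. Assume that $(G^k_t)$ is
$(k,r)$-separated and $(G_t^m)$ is $(m,r)$-separated. Then
\[
P\Bigl(E_0\cap\bigcup_{m\le|t|\le r}E_t\Bigr)\le P(E_0\setminus G_0^k)+(2k+1)\,P(E_0\setminus G_0^m).
\]
\end{lemma}
\begin{proof}
Write $H_t=E_t\setminus G_t^m$. The event on the left is contained in the union of
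$E_0\setminus G_0^k$, $H_0$ and the events $G_0^k\cap H_t$, $0<|t|\le r$. By stationarity,
\[
\sum_{0<|t|\le r}P(G_0^k\cap H_t)=E\Bigl[I_{H_0}\sum_{0<|t|\le r}I_{G_t^k}\Bigr]\le2kP(H_0).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Consider the model \eqref{eq:sv} with any stationary volatility sequence and any $\beta$-mixing
noise sequence. Then:
\begin{enumerate}
\item[\textup{(1)}] $\ut_{|X|}\ge\ut_\sigma\,\ut_{|Z|}$.
\item[\textup{(2)}] If $(\sigma_t)$ and $(|Z_t|)$ satisfy \textup{(AC)}, then so does $(|X_t|)$.
\end{enumerate}
In particular, for i.i.d.\ noise with an arbitrary distribution, $\ut_{|X|}\ge\ut_\sigma$, and
$(|X_t|)$ inherits \textup{(AC)} from $(\sigma_t)$.
\end{theorem}
\begin{proof}
We may assume $Z\ge0$. Write $E_t=\{X_t>u\}$ and $p=P(E_0)>0$, and interpret $u/0$ as $\infty$. Then
$p=E\ov F(u/Z)=E\ov F_Z(u/\sigma)$. For fixed $m$ we construct stationary $(m,r)$-separated events
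$G_t\subset E_t$ such that
\begin{equation}\label{eq:goal}
\liminf_{rp\to0}P(G_0)/p\ge\pi_\sigma(m)\pi_Z(m)-4\vep ,
\end{equation}
where $\vep\in(0,1)$ is arbitrary, up to an error that vanishes as an auxiliary parameter $K$ tends
to infinity.

\emph{Step 1: peaks.} Let $Y$ stand for $\sigma$ or $Z$, and put $R_t^Y=P(Y\ge y)|_{y=Y_t}$. Then
$P(R_t^Y\le x)\le x$, and $Y_t>v$ implies $R_t^Y\le\ov F_Y(v)$. For $\delta>0$, let $A_t^Y$ be the
event that $t$ is a \emph{peak} of $Y$: there is no $s\succ t$ with $m\le|s-t|\le\delta/R_t^Y$.
We claim that, for small $\delta$,
\begin{equation}\label{eq:p1}
P(A_0^Y,\,Y_0>v)\ge(\pi_Y(m)-2\vep)\,\ov F_Y(v)\qquad\text{for all }v .
\end{equation}
Indeed, let $L=[\delta/(\vep\ov F_Y(v))]$. The left-hand side is at least
\[
P(Y_0>v,\text{ there is no $s\succ0$ with }m\le|s|\le L)-P\bigl(R_0^Y\le\vep\ov F_Y(v)\bigr),
\]
and $L\ov F_Y(v)\le\delta/\vep$. So \eqref{eq:p1} follows from the definition of $\pi_Y(m)$; the case
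$L=0$ is trivial. We fix such a $\delta$ for both sequences.

Next, let $\ov F(v)>0$ and $\ell=[\delta/\ov F(v)]$. The events $A_t^\sigma\cap\{\sigma_t>v\}$ are
$(m,\ell)$-separated, because the $\succ$-smaller of two such times would not be a peak. Hence, for
any stationary events $B_t\subset A_t^\sigma\cap\{\sigma_t>v\}$,
\begin{equation}\label{eq:p2}
P(B_0)\le\frac m{\ell+1}\,P\Bigl(\bigcup_{t=0}^\ell B_t\Bigr)\le\frac{m\ov F(v)}\delta\,P\Bigl(\bigcup_{t=0}^\ell B_t\Bigr).
\end{equation}

\emph{Step 2: the separated events.} Let $D_t=E_t\cap A_t^\sigma\cap A_t^Z$. We apply
\eqref{eq:p1} to $\sigma$ given the noise, and then to $Z$ given the volatility. This gives
\begin{equation}\label{eq:D}
P(D_0)\ge(\pi_\sigma(m)-2\vep)_+(\pi_Z(m)-2\vep)_+\,p\ge(\pi_\sigma(m)\pi_Z(m)-4\vep)\,p .
\end{equation}
Fix $K\ge3/\delta$ and assume $rp\le\delta/K$. Call $t$ \emph{high} if $R_t^\sigma\le Kp$, and
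\emph{low} otherwise. A given time is high with probability at most $Kp$, and the volatility at a
high time is larger than at any low time. Define
\begin{align*}
B_t'&=D_t\cap\{t\text{ is low, and some $s$ with $m\le|s-t|\le r$ is high}\},\\
B_t''&=D_t\cap\{t\text{ is low, and $E_s$ occurs for some $s\succ_Zt$ with }m\le|s-t|\le r\},
\end{align*}
where $\succ_Z$ is the order induced by the noise. Put $G_t=D_t\setminus(B_t'\cup B_t'')$.

These events are $(m,r)$-separated. To see this, suppose that $D_s$ and $D_t$ occur with
$m\le|s-t|\le r$. The two times cannot both be high, since then both are peaks of $\sigma$ with
$\delta/R^\sigma\ge r$. If exactly one is low, then $B'$ occurs at that time. If both are low, then
$B''$ occurs at the $\succ_Z$-smaller one.

\emph{Step 3: the probability of $B_0'$.} Condition on $Z_0$ and let $v=u/Z_0$. We apply
\eqref{eq:p2} to
\[
B_t=A_t^\sigma\cap\{\sigma_t>v,\ t\text{ is low, and some $s$ with $m\le|s-t|\le r$ is high}\}.
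\]
Since $t$ is a peak and $\sigma_s>\sigma_t$, this event is empty unless $\ell<r$. In that case the
union in \eqref{eq:p2} requires a high time in $[-r,\ell+r]$, which has probability at most $3rKp$.
Integrating over $Z_0$, we obtain
\begin{equation}\label{eq:B1}
P(B_0')\le p\,\frac{3mKrp}\delta .
\end{equation}

\emph{Step 4: the probability of $B_0''$.} Condition on a volatility path for which $0$ is a low peak
of $\sigma$, and write $P_\sigma$ for the conditional probability. Let $z=u/\sigma_0$; we may assume
$\ov F_Z(z)>0$. Since $p\ge R_0^\sigma\,\ov F_Z(z)>Kp\,\ov F_Z(z)$, we have $\ov F_Z(z)<1/K$. Therefore
\[
j=\bigl[\delta/(3\ov F_Z(z))\bigr]\ge j_K=[\delta K/3]\ge1 .
\]
With the volatility path frozen, define
\begin{align*}
A_t&=\{Z_t>z,\text{ and there is no $s\succ_Zt$ with }m\le|s-t|\le j\},\\
C_t&=\{\sigma_sZ_{t+s}>u\text{ for some $s$ with }3j<|s|\le r\}.
\end{align*}
On $B_0''$, the time $0$ is a peak of $Z$ and $\delta/R_0^Z\ge3j$. Hence $B_0''\subset A_0\cap C_0$.

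For $0\le t\le j$, the event $A_t$ depends only on $(Z_s)_{-j\le s\le2j}$, and $C_t$ depends only on
the $Z_s$ with $s<-2j$ or $s>3j$. The events $A_t$ are $(m,j)$-separated, so the function
$\sum_{t=0}^jI_{A_t}I_{C_t}$ of these two groups of variables takes values in $[0,m]$. By
\eqref{eq:three} and stationarity of the noise,
\[
(j+1)\bigl[P_\sigma(A_0\cap C_0)-P_\sigma(A_0)P_\sigma(C_0)\bigr]\le3m\beta_j .
\]
As $j+1>\delta/(3\ov F_Z(z))$, it follows that
\[
P_\sigma(B_0'')\le\ov F_Z(u/\sigma_0)\Bigl[P_\sigma\Bigl(\bigcup_{|s|\le r}E_s\Bigr)+\frac{9m\beta_{j_K}}\delta\Bigr].
\]
Let $Z'$ be a copy of $Z$ that is independent of everything else. Taking expectations, we get
\[
P(B_0'')\le P\Bigl(A_0^\sigma,\ 0\text{ is low},\ \sigma_0>u/Z',\ \bigcup_{|s|\le r}E_s\Bigr)+p\,\frac{9m\beta_{j_K}}\delta .
\]
Now condition on $Z'$, let $v=u/Z'$, and apply \eqref{eq:p2} to
\[
B_t=A_t^\sigma\cap\{t\text{ is low},\ \sigma_t>v\}\cap\bigcup_{|s-t|\le r}E_s .
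\]
This event is empty unless $\ov F(v)>Kp$, and then $\ell p\le\delta/K$. The union in \eqref{eq:p2}
has probability at most $(2r+1+\ell)p\le3rp+\delta/K$. Integrating over $Z'$ gives
\begin{equation}\label{eq:B2}
P(B_0'')\le mp\Bigl(\frac{3rp}\delta+\frac1K+\frac{9\beta_{j_K}}\delta\Bigr).
\end{equation}

\emph{Step 5: conclusion.} By \eqref{eq:D}--\eqref{eq:B2}, relation \eqref{eq:goal} holds with the
error $m(1/K+9\beta_{j_K}/\delta)$, which vanishes as $K\to\infty$. For $m=1$ the events
$G_1,\ldots,G_r$ are disjoint, so $P(M_r^X>u)\ge rP(G_0)$. Hence $\ut_X\ge\pi_\sigma(1)\pi_Z(1)$, and
Lemma~\ref{lem:index} yields (1). For (2), put $\Delta(m)=1-\pi_\sigma(m)\pi_Z(m)$. Then
$\Delta(m)\le\gamma_\sigma(m)+\gamma_Z(m)\to0$, and Lemma~\ref{lem:sep} gives
$\gamma_X(m)\le\Delta(k)+(2k+1)\Delta(m)$ for all $k$. Let $m\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{corollary}\label{cor:main}
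Let the noise be i.i.d. If both extremal indices exist, then $\theta_{|X|}\ge\theta_\sigma$. If
$(\sigma_t)$ is strongly mixing with extremal index $1$, then $P(M_n^{|X|}\le u_n)\to\e^{-\tau}$
whenever $nP(|X|>u_n)\to\tau\in(0,\infty)$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:index}. In the second case
$\ut_{|X|}=1$ and $(X_t)$ is strongly mixing. By Lemma~3.3.2 in \cite{LLR},
$P(M_n^{|X|}\le u_n)-P(M^{|X|}_{[n/k]}\le u_n)^k\to0$ for every $k$. All limit points of
$kP(M^{|X|}_{[n/k]}>u_n)$ as $n\to\infty$ tend to $\tau$ as $k\to\infty$, which gives the claim.
\end{proof}

\begin{remark}
Equality holds in Theorem~\ref{thm:main}(1) when $|Z|$ is constant. Replacing $Z$ by $Z_+$ or $Z_-$
gives the same statements for each tail of $X$. Taking logarithms gives them for sums of independent
stationary sequences. Corollary~\ref{cor:main} settles the comparison with the case $Z=1$ that was
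left open for moving average volatility in Section~5 of \cite{MR}.
\end{remark}

\section{Regularly varying volatility}\label{sec:rv}
\subsection{Anticlustering condition}
Theorem~\ref{thm:main} concerns all block lengths at once. In the setting of \cite{MR} one can also
keep a given sequence $(r_n)$. This answers the question in Remark~2.7 of \cite{MR}, and the argument
allows the feedback that is present in GARCH and EGARCH models.

\begin{lemma}\label{lem:samer}
Let $((\sigma_t,Z_t))$ be stationary, and assume only that $Z_0$ is independent of $\sigma_0$. Let
$\ov F$ be regularly varying with index $-\alpha<0$, and let $P(|X|>x)\sim E|Z|^\alpha\ov F(x)$ with
$E|Z|^\alpha<\infty$. If $(\sigma_t)$ satisfies \eqref{eq:ac}, then so does $(X_t)$, with the same
sequence $(r_n)$. For i.i.d.\ noise independent of $(\sigma_t)$ the converse also holds.
\end{lemma}
By Breiman's lemma \cite{Br}, the tail relation holds if $E|Z|^{\alpha+\vep}<\infty$ for some $\vep>0$.
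\begin{proof}
Let $n\ov F(a_n)\to1$. The normalization of $X$ is asymptotic to a multiple of $a_n$. Put
$E_t=\{|X_t|>ya_n\}$. For $\vep>0$ the events
\[
G_t^{m,\vep}=E_t\cap\Bigl\{\sigma_t>\vep a_n,\ \max_{m\le|s-t|\le r_n}\sigma_s\le\vep a_n\Bigr\}
\]
are $(m,r_n)$-separated. By bounded convergence,
$nP(E_0,\sigma_0>\vep a_n)\to E\min(\vep^{-\alpha},|Z/y|^\alpha)$. Together with \eqref{eq:ac} for
$(\sigma_t)$, this shows that
\[
\limsup_{m\to\infty}\limsup_{n\to\infty}nP(E_0\setminus G_0^{m,\vep})\le E\bigl(|Z/y|^\alpha-\vep^{-\alpha}\bigr)_+ ,
\]
which tends to $0$ as $\vep\to0$. Apply Lemma~\ref{lem:sep} to $(G_t^{k,\vep})$ and
$(G_t^{m,\vep'})$, and let $n\to\infty$, $m\to\infty$, $\vep'\to0$, $k\to\infty$, $\vep\to0$, in this
order.

For the converse, choose $z>0$ with $P(|Z|\ge z)>0$. Conditioning on $(\sigma_t)$ gives
\[
P(|Z|\ge z)^2\,P\Bigl(\sigma_0>x,\max_{m\le|t|\le r}\sigma_t>x\Bigr)\le P\Bigl(|X_0|>zx,\max_{m\le|t|\le r}|X_t|>zx\Bigr).\qedhere
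\]
\end{proof}

\subsection{A law of large numbers for exceedances}
Without a moment condition on the noise, volatilities of every size can contribute to the extremes
of $(X_t)$. To control them, we write $S_n(v)=\sum_{t=1}^nI_{\{\sigma_t>v\}}$ and use the condition
\begin{equation}\label{eq:U}
\omega(K)=\limsup_{n\to\infty}\ \sup_{v:\,n\ov F(v)\ge K}E\Bigl|\frac{S_n(v)}{n\ov F(v)}-1\Bigr|\to0,\qquad K\to\infty .
\end{equation}

\begin{lemma}\label{lem:lln}
Condition \eqref{eq:U} holds in each of the following cases:
\begin{enumerate}
\item[\textup{(a)}] $(\sigma_t)$ is ergodic and satisfies the Davis--Hsing conditions.
\item[\textup{(b)}] $(\log\sigma_t)$ is Gaussian and $\operatorname{cov}(\log\sigma_0,\log\sigma_h)\log h\to0$.
\item[\textup{(c)}] $(\sigma_t)$ is strongly mixing and satisfies \textup{(AC)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=\lceil T/\ov F(v)\rceil$ and $d(T,v)=E|S_k(v)/(k\ov F(v))-1|$. It is enough to prove
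\begin{equation}\label{eq:U0}
\lim_{T\to\infty}\limsup_{\ov F(v)\downarrow0}d(T,v)=0 .
\end{equation}
Indeed, given $\vep>0$, we can then choose $T$ and $\eta$ such that $d(T,v)\le\vep$ for
$0<\ov F(v)<\eta$. For these $v$, splitting $[1,n]$ into blocks of length $k$ bounds the expectation
in \eqref{eq:U} by $\vep+2(T+1)/K$. For $\ov F(v)\ge\eta$ it tends to $0$ uniformly by the
Glivenko--Cantelli theorem, since $(\sigma_t)$ is ergodic in all three cases.

In case (a), Theorem~\ref{thm:dh} gives $S_k(v)\std S(T)=N((T^{-1/\alpha},\infty])$. This variable is
compound Poisson with rate $\theta_\sigma T$, a fixed jump distribution and mean $T$. In case (b),
$S_k(v)$ converges to a Poisson variable $S(T)$ with mean $T$; see \cite{LLR}, Chapters~4 and~5. In both
cases
\[
d(T,v)=2E\bigl(1-S_k(v)/(k\ov F(v))\bigr)_+\to2E(1-S(T)/T)_+ ,
\]
and the right-hand side tends to $0$ as $T\to\infty$.

In case (c), choose $m$ and $\eta$ such that the probability defining $\gamma_\sigma(m)$ is at most
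$\vep$ for $r\ov F(v)\le\eta$, and let $r=[\eta/\ov F(v)]$. If $S_r(v)\ge2m$, every exceedance in
$[1,r]$ has another one at a distance between $m$ and $r$. Hence
$E[S_r(v)I_{\{S_r(v)\ge2m\}}]\le\vep r\ov F(v)$. Split $[1,k]$ into blocks of length $r$ and a
remainder, and discard the blocks with at least $2m$ exceedances. Each truncated block count has
second moment at most $2mr\ov F(v)$. As $\ov F(v)\to0$, the number of blocks stays bounded, and the
covariances of non-adjacent blocks are $\mathrm O(\alpha_r)$. So the truncated sum has variance at
most $6mT+\mathrm o(1)$. Thus $\limsup d(T,v)\le2\vep+(6m/T)^{1/2}+2\eta/T$, which gives
\eqref{eq:U0}.
\end{proof}

\subsection{Main result for regularly varying volatility}
We use the notation of Theorem~\ref{thm:dh}. Let $Z_j$ and $Z_{ij}$ be i.i.d.\ copies of $Z$,
independent of the other variables in that theorem. If $E|Z|^\alpha<\infty$, put
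\[
w(x)=\frac{E|Z|^\alpha\,\ov F(x)}{P(|X|>x)},\qquad
\theta^*=\theta_\sigma\frac{E\sup_j|Q_jZ_j|^\alpha}{E|Z|^\alpha}.
\]
Since $\theta_\sigma E\sum_j|Q_jZ_j|^\alpha=E|Z|^\alpha$, we have $\theta^*\le1$. Equality holds exactly
when a.s.\ only one $Q_j$ is positive, that is, when $\theta_\sigma=1$. If $E|Z|^\alpha=\infty$, put
$w(x)=0$ and $\theta^*=1$. Finally, let $\mu_Z=\int_0^\infty P(sZ\in\cdot)\,\alpha s^{-\alpha-1}\dd s$ on
$\ov\bbr_0$.

\begin{theorem}\label{thm:rv}
Let $(\sigma_t)$ be ergodic and satisfy the Davis--Hsing conditions with index $\alpha$. Let the
noise be i.i.d.\ with an arbitrary distribution.
\begin{enumerate}
\item[\textup{(1)}] $(|X_t|)$ satisfies \textup{(AC)}. Whenever $nP(|X|>u_n)\to\tau\in(0,\infty)$,
\[
P(M_n^{|X|}\le u_n)-\exp\bigl\{-\tau\bigl[1-w(u_n)(1-\theta^*)\bigr]\bigr\}\to0 .
\]
\end{enumerate}
Assume also that the random variable $X$ is regularly varying with some positive index, so that
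$nP(|X|>b_n)\to1$ and $nP(X/b_n\in\cdot)\stv\mu$ for some $(b_n)$ and $\mu$.
\begin{enumerate}
\item[\textup{(2)}] The following statements are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $\theta_\sigma=1$, or $w_\infty=\lim_{x\to\infty}w(x)$ exists;
\item[\textup{(b)}] $(X_t)$ is a regularly varying sequence;
\item[\textup{(c)}] $(|X_t|)$ has an extremal index;
\item[\textup{(d)}] $\sum_{t=1}^n\vep_{X_t/b_n}$ converges in distribution on $\ov\bbr_0$.
\end{enumerate}
\item[\textup{(3)}] Suppose that these statements hold. If $\theta_\sigma=1$ or $w_\infty=0$, then
$\theta_{|X|}=1$ and the limit in \textup{(d)} is Poisson with mean measure $\mu$. Otherwise
\[
\theta_{|X|}=1-w_\infty(1-\theta^*),\qquad
\sum_{t=1}^n\vep_{X_t/b_n}\std N'+\sum_{i,j\ge1}\vep_{cP_iQ_{ij}Z_{ij}},
\]
where $c^\alpha=w_\infty/E|Z|^\alpha$ and $N'$ is an independent Poisson process with mean measure
$\mu-c^\alpha\mu_Z$. If $(\sigma_t)$ is strongly mixing, then in either case $(X_t)$ satisfies the
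Davis--Hsing conditions.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (AC) follows from Lemma~\ref{lem:dhac} and Theorem~\ref{thm:main}. Given (b), the last
sentence of (3) follows from (AC) and strong mixing of $(X_t)$.

\emph{Step 1: a limit relation.} Let $nP(|X|>u_n)\to\tau$. Consider functions $g$ with values in
$[0,1]$ of the form
\[
g(x)=\int I_{\{x>y\}}\,g_+(\dd y)+\int I_{\{-x>y\}}\,g_-(\dd y),
\]
where $g_\pm$ are signed measures on $[1,\infty)$ whose total variations add up to $\|g\|<\infty$. We
assume that $g$ is either continuous or the indicator of $\{|x|>1\}$. Pass to a subsequence along
which $a_n/u_n\to c\in[0,\infty]$ and $nEg(X/u_n)\to J$. Then $n\ov F(u_n/z)\to(cz)^\alpha$ for $z>0$,
and Fatou's lemma gives $c^\alpha E|Z|^\alpha\le\tau$. So $c$ is finite, and $c=0$ if
$E|Z|^\alpha=\infty$. Throughout, a product with the factor $c=0$ is zero. We claim that
$J_0=c^\alpha\int g\,\dd\mu_Z\le J$ and
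\begin{equation}\label{eq:key}
E\prod_{t=1}^n\bigl(1-g(X_t/u_n)\bigr)\to\e^{-(J-J_0)}\,E\prod_{i,j}\bigl(1-g(cP_iQ_{ij}Z_{ij})\bigr).
\end{equation}

The left-hand side equals $E\prod_t(1-q_n(\sigma_t))$ with $q_n(s)=Eg(sZ/u_n)$. We can write
$q_n(s)=\int I_{\{s>v\}}\la_n(\dd v)$, where the signed measure $\la_n$ satisfies
$\int\ov F\,\dd|\la_n|\le\|g\|P(|X|>u_n)$. For $\vep>0$ let
\[
L_n=\sum_{t=1}^nq_n(\sigma_t)I_{\{\sigma_t\le\vep a_n\}}=\int_{v<\vep a_n}\bigl(S_n(v)-S_n(\vep a_n)\bigr)\,\la_n(\dd v).
\]
Since $n\ov F(\vep a_n)\to\vep^{-\alpha}$, we get
$\limsup_nE|L_n-EL_n|\le2\tau\|g\|\,\omega(\vep^{-\alpha}/2)$. Each term of $L_n$ is at most
\[
P(\vep a_n|Z|>u_n)\le P(|X|>u_n)/\ov F(\vep a_n)\to\tau\vep^\alpha .
\]
For $x_t\in[0,1]$ we have $|\prod(1-x_t)-\e^{-\sum x_t}|\le\sum x_t^2$. Therefore
\[
\limsup_{n\to\infty}E\Bigl|\prod_{t\le n:\,\sigma_t\le\vep a_n}(1-q_n(\sigma_t))-\e^{-EL_n}\Bigr|
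\le2\tau\|g\|\,\omega(\vep^{-\alpha}/2)+\tau^2\vep^\alpha ,
\]
and this bound vanishes as $\vep\to0$ by Lemma~\ref{lem:lln}.

For all $s>0$ outside a countable set, $s_n\to s$ implies $q_n(a_ns_n)\to q(s)=Eg(csZ)$. The process
$N$ has the diffuse mean measure $\alpha s^{-\alpha-1}\dd s$. By the extended continuous mapping theorem,
\[
\prod_{t\le n:\,\sigma_t>\vep a_n}(1-q_n(\sigma_t))\std\prod_{P_iQ_{ij}>\vep}\bigl(1-q(P_iQ_{ij})\bigr),
\qquad EL_n\to J-\int_\vep^\infty q(s)\,\alpha s^{-\alpha-1}\dd s .
\]
Letting $\vep\to0$ proves the claim.

\emph{Step 2: maxima and point processes.} For $g=I_{\{|x|>1\}}$ we have $J=\tau$ and
$J_0=c^\alpha E|Z|^\alpha=\lim\tau w(u_n)$. The last expectation in \eqref{eq:key} equals
$\e^{-\theta^*J_0}$. Every subsequence has a further subsequence of the kind considered, so (1) follows.

Part (1) shows that (a) implies (c), with the stated value of $\theta_{|X|}$. For (d) we use
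\eqref{eq:key} with $u_n=\delta b_n$, $\delta>0$. The admissible functions $g(\cdot/\delta)$
approximate $1-\e^{-f}$ uniformly, with a common compact support, for every continuous $f\ge0$ with
compact support in $\ov\bbr_0$. Thus, along any subsequence with $a_n/b_n\to c$, the Laplace
functionals converge to that of the superposition displayed in (3). The inequality $J_0\le J$ shows
that $\mu-c^\alpha\mu_Z\ge0$. If $w_\infty$ exists, then $c$ does not depend on the subsequence. If
$\theta_\sigma=1$, every cluster has one point, and the superposition is Poisson with mean measure $\mu$
for every $c$. So (a) implies (d) with the stated limit.

For the converse implications we may assume $\theta_\sigma<1$ and $E|Z|^\alpha<\infty$, so that
$\theta^*<1$. Under (c) or (d), $P(M_n^{|X|}\le yb_n)$ converges for some $y>0$. By (1), $w(yb_n)$
converges. Both tails in the definition of $w$ are regularly varying and $b_{n+1}/b_n\to1$. Hence
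$w(x)$ converges.

\emph{Step 3: regular variation.} Let $\phi$ be continuous with compact support in $\ov\bbr{}^d_0$,
vanishing on $[-\delta,\delta]^d$. Put $\psi(\mathbf y)=\phi(\mathbf y)-\sum_i\phi(y_i\mathbf e_i)$,
where the $\mathbf e_i$ are the unit vectors, and $\mathbf X_d=(X_1,\ldots,X_d)$. By uniform
continuity, for each $\vep>0$ there are $\delta',C>0$ such that, for every $i$,
\[
|\psi(\mathbf y)|\le\vep\sum_jI_{\{|y_j|>\delta\}}+C\sum_{j\ne i}I_{\{|y_j|>\delta'\}} .
\]
Since $Z_i$ is independent of $X_j$ for $j\ne i$, it follows that
\[
\lim_{K\to\infty}\limsup_{n\to\infty}nE\bigl[|\psi(\mathbf X_d/b_n)|\,I_{\{\max_i|Z_i|>K\}}\bigr]=0 .
\]
On $\{\max_i|Z_i|\le K\}$ we use regular variation of $(\sigma_t)$ and bounded convergence. Along any
subsequence with $a_n/b_n\to c$ we obtain
\[
nE\phi(\mathbf X_d/b_n)\to\sum_{i=1}^d\int\phi(y\mathbf e_i)\,\mu(\dd y)+c^\alpha E\int\psi(Z_1s_1,\ldots,Z_ds_d)\,\nu_d(\dd\mathbf s).
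\]
The function $\psi$ vanishes on the axes. By the formula for $\theta_\sigma$ in
Theorem~\ref{thm:dh}, all $\nu_d$ are concentrated on the axes exactly when $\theta_\sigma=1$. So (a)
makes the limit independent of the subsequence, and (b) follows. If $\theta_\sigma<1$, we can choose $d$
and $\phi\ge0$, vanishing on the axes, for which the last expectation is positive. Then (b) forces
$a_n/b_n$ to converge. Hence $w(b_n)$ converges, and so does $w(x)$.
\end{proof}

If $E|Z|^{\alpha+\vep}<\infty$, then $w_\infty=1$ and $\theta_{|X|}=\theta^*$. This is the case
treated in \cite{MR,SR}, where formulas equivalent to the one for $\theta^*$ appear. The next two
examples lie outside it.

\begin{example}
If $E|Z|^\alpha=\infty$, then $P(M_n^{|X|}\le u_n)\to\e^{-\tau}$ in Theorem~\ref{thm:rv}(1), however
strongly the volatility clusters. For instance, let $Z$ have a Student distribution with $\alpha$
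degrees of freedom. Then $X$ is regularly varying with index $\alpha$ by \cite{EG}, and the limiting
point process is Poisson.
\end{example}

\begin{example}\label{ex:osc}
Let $\sigma_t=\max(\xi_t,\xi_{t-1})$, where the $\xi_t\ge0$ are i.i.d.\ and
$\ov F(x)\sim x^{-\alpha}(\log x)^{-2}$. Then $\theta_\sigma=1/2$. Let $Z$ be symmetric with
$P(|Z|>x)\sim k(x)\ov F(x)$, where $k$ is a positive constant or $k(x)=2+\sin\log\log x$. Both
$E\sigma^\alpha$ and $E|Z|^\alpha$ are finite. Split $\{|X|>x\}$ according to whether $|Z|\le\sqrt x$,
$\sigma\le\sqrt x$ or neither. The last part has probability $\mathrm O(x^{-\alpha}(\log x)^{-4})$, and
dominated convergence applies to the other two. This gives
\[
P(|X|>x)\sim\bigl(E|Z|^\alpha+k(x)E\sigma^\alpha\bigr)\ov F(x).
\]
For constant $k$ we have $0<w_\infty<1$, and both parts of the limit process are present. For the
oscillating $k$, the sequence $(X_t)$ is $1$-dependent and has a regularly varying marginal
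distribution. Yet it is not a regularly varying sequence, and $(|X_t|)$ has no extremal index.
\end{example}

\section{Light-tailed volatility}\label{sec:light}
We now drop regular variation and ask when the noise removes all clusters. The relevant condition is
\begin{equation}\label{eq:W}
\frac{\ov F(u/z)}{P(|X|>u)}\to0\quad\text{as }P(|X|>u)\downarrow0,\qquad\text{for every $z>0$ with }P(|Z|\ge z)>0 .
\end{equation}

\begin{theorem}\label{thm:light}
Let the noise be i.i.d.
\begin{enumerate}
\item[\textup{(1)}] If \eqref{eq:U} and \eqref{eq:W} hold, then $P(M_n^{|X|}\le u_n)\to\e^{-\tau}$
whenever $nP(|X|>u_n)\to\tau\in(0,\infty)$.
\item[\textup{(2)}] If \eqref{eq:W} fails and
$\liminf_{\ov F(v)\downarrow0}P(\sigma_h>v\mid\sigma_0>v)>0$ for some $h\ge1$, then $\ut_{|X|}<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $W_n=n\ov F(u_n/|Z|)$. Then $EW_n\to\tau$, and $W_n\to0$ a.s.\ by \eqref{eq:W}. With
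$q_n(s)=P(s|Z|>u_n)$ we have $P(M_n^{|X|}\le u_n)=E\prod_t(1-q_n(\sigma_t))$. The sum
$\Lambda_n=\sum_{t\le n}q_n(\sigma_t)$ is the average of $S_n(u_n/z)$ over the law of $|Z|$. Hence, for
every $K$,
\[
\limsup_{n\to\infty}E|\Lambda_n-E\Lambda_n|\le\tau\omega(K)+2\limsup_{n\to\infty}E[W_nI_{\{W_n<K\}}]=\tau\omega(K).
\]
So $\Lambda_n\to\tau$ in $L^1$. With an independent copy $W_n'$ of $W_n$,
\[
E\sum_{t\le n}q_n(\sigma_t)^2=E\min(W_n,W_n')\le E[W_nI_{\{W_n\le1\}}]+EW_n\,P(W_n>1)\to0 .
\]
Therefore $\prod_t(1-q_n(\sigma_t))\to\e^{-\tau}$ in probability.

(2) Choose $z$ and a sequence of levels along which the ratio in \eqref{eq:W} is bounded away from $0$.
Along it, $\ov F(u/z)\le P(|X|>u)/P(|Z|\ge z)\to0$ and
\[
P(|X_0|>u,|X_h|>u)\ge P(|Z|\ge z)^2P(\sigma_0>u/z,\sigma_h>u/z).
\]
So $P(|X_h|>u\mid|X_0|>u)$ is bounded away from $0$, and Lemma~\ref{lem:index}(2) with $r=h$ applies.
\end{proof}

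\begin{example}
Suppose that $\sigma$ is unbounded with a rapidly varying tail, that is, $\ov F(cx)/\ov F(x)\to0$ for
all $c>1$. This holds for all unbounded distributions in the Gumbel domain of attraction. Suppose also
that $|Z|$ has no atom at its right endpoint. For $z$ as in \eqref{eq:W} there is $z'>z$ with
$P(|Z|\ge z')>0$, and $P(|X|>u)\ge P(|Z|\ge z')\ov F(u/z')$. So \eqref{eq:W} holds.

By Lemma~\ref{lem:lln}(c), any such noise removes all clusters of a strongly mixing volatility sequence
with such a tail that satisfies (AC). By Lemma~\ref{lem:lln}(b), the absence of clustering found in
\cite{BD,DM} for lognormal volatility holds for every such noise, also under long memory.
\end{example}

\section{GARCH volatility}\label{sec:garch}
Let $\widetilde X_t=\sigma_t\eta_t$ be a stationary causal $\operatorname{GARCH}(p,q)$ process. Thus
$(\eta_t)$ is i.i.d.\ and
\[
\sigma_t^2=\alpha_0+\sum_{i=1}^p\alpha_i\sigma_{t-i}^2\eta_{t-i}^2+\sum_{j=1}^q\beta_j\sigma_{t-j}^2
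\]
with non-negative coefficients. Let $(Z_t)$ be an independent copy of $(\eta_t)$ and $X_t=\sigma_tZ_t$.
Then $X$ and $\widetilde X$ have the same distribution. Example~4.5 in \cite{MR} leaves open how their
extremal indices compare when $p=q=1$. The GARCH process always clusters at least as strongly.

\begin{proposition}
For all $n$ and $u$ we have $P(M_n^{|X|}\le u)\le P(M_n^{|\widetilde X|}\le u)$. Hence
$\theta_{|\widetilde X|}\le\theta_{|X|}$ whenever these indices exist.
\end{proposition}
\begin{proof}
Let $H_k$ be the probability that $\sigma_t|Z_t|\le u$ for $1\le t\le k$ and $\sigma_t|\eta_t|\le u$ for
$k<t\le n$. We have to show $H_n\le H_0$. Fix $k\ge1$ and condition on all noise variables except
$\eta_k$ and $Z_k$. This determines $\sigma_k$ and the constraints for $t<k$. For $t>k$, the volatility
$\sigma_t$ is non-decreasing in $|\eta_k|$. So the indicator of the constraints for $t>k$ is a
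non-increasing function $h(|\eta_k|)$. The function $f(x)=I_{\{\sigma_kx\le u\}}$ is also non-increasing.
Chebyshev's association inequality gives $Ef(|Z_k|)\,Eh(|\eta_k|)\le E[f(|\eta_k|)h(|\eta_k|)]$. Hence
$H_k\le H_{k-1}$.
\end{proof}

\section{Strongly mixing noise}\label{sec:counter}
Theorem~\ref{thm:main} requires no rate of $\beta$-mixing, so one may ask whether strong mixing is
enough. It is not, even if the maximal correlation coefficients $\rho_h$ of the noise tend to $0$. Recall
that $\alpha_h\le\rho_h$. We use the theorem of Cs\'aki and Fischer: for independent pairs
$(U_k,V_k)$, the maximal correlation of $(U_k)_k$ and $(V_k)_k$ is the supremum of the maximal
correlations of the pairs; see \cite{Bra}, Section~5.

\begin{proposition}\label{prop:counter}
There are independent non-negative stationary sequences $(\sigma_t)$ and $(Z_t)$, with $(\sigma_t)$
ergodic and $(Z_t)$ $\rho$-mixing, that both satisfy \textup{(AC)} and have lower extremal index $1$,
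while $(X_t)$ violates \textup{(AC)} and has $\ut_X\le2/3$.
\end{proposition}
\begin{proof}
Let $\zeta$ be a uniformly distributed $2$-adic integer, and let $\sigma_t$ be the largest power of $2$
that divides $\zeta+t$. This sequence is ergodic, and $\{t:\sigma_t\ge2^a\}$ is a uniformly distributed
coset of $2^a\bbz$. Hence $\gamma_\sigma(1)=0$ and $\ov F(x)\le1/x$.

For $k\ge1$ put $\la_k=2^{-3^k}$, so that $\la_{k+1}=\la_k^3$, and put $L_{ki}=2^i/\la_k$ for
$1\le i\le k$. Take independent Poisson variables $\xi^k_{t,0}$ with mean $\la_k$ and $\xi^k_{t,i}$,
$1\le i\le k$, with mean $\la_k/k$. Define
\[
N_t^k=\xi^k_{t,0}+\sum_{i=1}^k\bigl(\xi^k_{t,i}+\xi^k_{t-L_{ki},i}\bigr),\qquad
Z_t=\sup_{k\ge1}\la_k^{-2}I_{\{N_t^k\ge1\}} .
\]
Then $Z_t$ is finite by the Borel--Cantelli lemma.

\emph{Anticlustering of the noise.} For $\la_{k-1}^{-2}\le v<\la_k^{-2}$ we have
$\ov F_Z(v)\sim3\la_k$ as $k\to\infty$. Up to an event of probability $\mathrm O(\la_k^3)$,
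$\{Z_0>v\}$ equals $\{N_0^k\ge1\}$. The latter event is independent of $Z_t$ for each $t$ with
$0<|t|<2/\la_k$. A union bound gives $\gamma_Z(1)=0$.

\emph{Clustering of the product.} Let $u=\la_k^{-3}/2$ and $r=L_{kk}$. The values $Z>\la_k^{-2}$ and
$Z<\la_k^{-2}$ contribute $\mathrm O(\la_k^3)$ and $\mathrm O(\la_k^{7/3})$, respectively, to
$p=P(X>u)$. Hence $p\sim3\la_k^2$ and $rp\to0$. The event that $\sigma_0\ge1/\la_k$ and
$\xi_{0,i}^k\ge1$ for some $i\ge1$ has probability asymptotic to $p/3$. On this event $X_0>u$ and
$X_{L_{ki}}>u$, because $1/\la_k$ divides $L_{ki}$. As $L_{k1}\to\infty$, we get $\gamma_X(m)\ge1/3$ for
all $m$. Lemma~\ref{lem:index}(2) gives $\ut_X\le2/3$.

\emph{Mixing of the noise.} The sequences $(N_t^k)_t$ are independent and $L_{kk}$-dependent. By the
Cs\'aki--Fischer theorem, it suffices to bound the maximal correlation of $(N_t^k)_{t\le0}$ and
$(N_t^k)_{t\ge1}$ by $2/\sqrt k$. We drop the index $k$ from $\la$, $L_i$ and $\xi$. For $-L_k<t\le0$ and
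$1\le s\le L_k$ let
\[
U_t=\xi_{t,0}+\sum_{i:\,t+L_i\ge1}\xi_{t,i},\qquad V_s=\xi_{s,0}+\sum_{i:\,s-L_i\le0}\xi_{s-L_i,i}.
\]
The past is a function of $U=(U_t)$ and of further variables that affect only the past. The same holds
for the future and $V=(V_s)$. By the same theorem, it remains to bound the maximal correlation of $U$
and $V$.

Each of these vectors has independent Poisson coordinates with means at least $\la$. So their
cross-correlation matrix $T$ satisfies $0\le T_{ts}\le k^{-1}I_{\{s+|t|\in\{L_1,\ldots,L_k\}\}}$. Put
\[
e_U(f)=\prod_t\bigl(1+f_t/\sqrt{EU_t}\bigr)^{U_t}\e^{-f_t\sqrt{EU_t}},
\]
and define $e_V(g)$ in the same way. A direct calculation gives
$Ee_U(f)e_U(f')=\e^{\langle f,f'\rangle}$, the same identity for $V$, and
$Ee_U(f)e_V(g)=\e^{\langle f,Tg\rangle}$. Expanding in powers of $f$ and $g$ gives the usual chaos
decompositions of $L^2(U)$ and $L^2(V)$. Chaoses of different orders are uncorrelated, and on the $n$th
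chaos the cross-covariance operator is the $n$th symmetric tensor power of $T$. As $\|T\|\le1$, the
maximal correlation is $\|T\|$.

We finish with the classical estimate for lacunary Hankel matrices. If $s+|t|=L_i$ and $s>|t|$, then
$L_i/2<s\le L_i$, so $s$ determines $i$ and $t$. This part of the indicator matrix has at most one entry
in each column and at most $k$ in each row. Its norm is therefore at most $\sqrt k$. The part with
$s\le|t|$ is treated in the same way. Hence $\|T\|\le2/\sqrt k$.
\end{proof}

\section{Concluding remarks}
Independent i.i.d.\ noise can thin out the extremal clusters of the volatility or destroy them, but it
cannot lower the extremal index. This holds for every stationary volatility sequence and every noise
distribution. The tails decide only how much clustering remains. For regularly varying volatility this
is measured by $w(x)$, and for rapidly varying tails typically nothing remains.

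For dependent noise we have proved the inequality and the inheritance of anticlustering, but no limit
theorem. The volatility in Proposition~\ref{prop:counter} is not mixing, and we do not know whether
Theorem~\ref{thm:main} holds when both factors are strongly mixing. Feedback from the noise to the
volatility is covered only by Lemma~\ref{lem:samer} and by the comparison in Section~\ref{sec:garch}.

\end{document}
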